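\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\FF}{\mathcal F}
\newcommand{\Sc}{\mathcal S_{\mathcal N}^c}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\msup}[1]{{\sup_{#1}}^+}

\title[An elementary proof of matrix-weighted extrapolation]{An elementary proof of the Hong--Yin maximal inequality and extrapolation theorem}
\author{Claude}
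\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B25, 46L52}
\keywords{Matrix weights, noncommutative maximal inequalities, sparse families, Rubio de Francia extrapolation}

\begin{document}

\begin{abstract}
Hong and Yin characterized a class of two-sided matrix weights by a noncommutative maximal inequality and proved an extrapolation theorem for it. We give short, self-contained proofs of both results. The maximal inequality follows from a stopping time and a recursive use of H\"older's inequality, with a constant linear in the matrix dimension. Taking a trace then reduces extrapolation to the classical argument for positive integral operators on scalar functions. A final section recovers the explicit control function of Hong and Yin, with their factor $8$ improved to $4$.
\end{abstract}

\maketitle

\section{Introduction}

Two theorems underlie the scalar theory of weights. By Muckenhoupt \cite{Muc}, the Hardy--Littlewood maximal operator is bounded on $L_p(w)$ exactly when $w\in A_p$. By Rubio de Francia \cite{RdF}, an inequality valid for all $A_r$ weights at one exponent $r$ holds for all $A_p$ weights at every $1<p<\infty$. For matrix weights acting on vectors, the first theorem is due to Christ and Goldberg \cite{CG,Gol}, with the sharp exponent found by Isralowitz and Moen \cite{IM}. The second is due to Bownik and Cruz-Uribe \cite{BC}. Recently Hong and Yin \cite{HY} obtained both for weights acting on matrices from two sides. The purpose of this paper is to simplify their proofs.

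\subsection{The weighted spaces}
Let $\NN=L_\infty(\R)\bar\otimes M_d(\C)$ and $1<p<\infty$. Then $L_p(\NN)=L_p(\R;S_p)$, where $S_p$ is $M_d(\C)$ with the Schatten norm. We write $\Sc$ for the bounded, compactly supported matrix functions. The maximal norm of Pisier and Junge \cite{Pis,Jun} is
\[
 \big\|\msup{\alpha}x_\alpha\big\|_p
 =\inf\big\{\|b\|_{2p}\|c\|_{2p}:\ x_\alpha=bu_\alpha c,\ \|u_\alpha\|_\infty\le1\text{ for all }\alpha\big\}.
\]
A \emph{matrix weight} is a locally integrable, almost everywhere positive definite function $w:\R\to M_d(\C)$. The spaces $L_p(\NN,w)$ and $L_p(\NN,w;\ell_\infty)$ are defined by the norms
\[
 \|f\|_{p,w}=\|w^{1/2p}fw^{1/2p}\|_p,\qquad
 \big\|\msup{\alpha}f_\alpha\big\|_{p,w}=\big\|\msup{\alpha}w^{1/2p}f_\alpha w^{1/2p}\big\|_p.
\]

For a bounded interval $I$, let $\langle f\rangle_I=|I|^{-1}\int_If$ and $A_If=\langle f\rangle_I\chi_I$. The norms
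\[
 \rho_t(X)=\|w(t)^{1/2p}Xw(t)^{1/2p}\|_{S_p},\qquad
 \rho_t^*(Y)=\|w(t)^{-1/2p}Yw(t)^{-1/2p}\|_{S_{p'}}
\]
are dual to each other under $\tr(Y^*X)$. Put
\[
 \rho_I(X)=\Big(\frac1{|I|}\int_I\rho_t(X)^p\,dt\Big)^{1/p},\qquad
 \rho_I^*(Y)=\Big(\frac1{|I|}\int_I\rho_t^*(Y)^{p'}dt\Big)^{1/p'},
\]
and let $(\rho_I)^*$ be the dual norm of $\rho_I$. Following Volberg \cite{Vol}, Hong and Yin define $A_p(\NN)$ by the condition
\begin{equation}\label{eq:Ap}
 \rho_I^*\le C^{1/p}(\rho_I)^*\qquad\text{for all }I.
\end{equation}
We denote the least $C$ by $[w]_{A_p}$.

\subsection{The maximal inequality}
Let $C_{p,d}(w)\in[0,\infty]$ be the least constant in
\begin{equation}\label{eq:max}
 \big\|\msup{I}A_If\big\|_{p,w}\le C_{p,d}(w)\|f\|_{p,w},\qquad f\in\Sc.
\end{equation}

\begin{theorem}\label{thm:max}
Let $1<p<\infty$. A matrix weight $w$ belongs to $A_p(\NN)$ if and only if $C_{p,d}(w)<\infty$. Moreover,
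\[
 [w]_{A_p}^{1/p}\le C_{p,d}(w)\le\WW_{p,d}\,[w]_{A_p}^{p'/p},
\]
where the least admissible constant satisfies $\WW_{p,d}\le96\,p'2^{p'}d$.
\end{theorem}

This is \cite[Theorem 1.1]{HY} with a new bound for $\WW_{p,d}$. There the upper estimate is deduced from the theorem of Isralowitz and Moen, and the resulting explicit power of $d$ exceeds $7$. Remark~\ref{rem:Goldberg} recovers the bound in the form stated in \cite{HY}. Our proof uses no earlier maximal theorem, no reverse H\"older inequality and no reducing matrices. Its main step is the recursion \eqref{eq:recursion}.

\subsection{The extrapolation theorem}
For $1<p,r<\infty$, set
\[
 \Lambda_{p,r}(t)=
 \begin{cases}
 (4\WW_{p,d})^{r-p}\,t^{(r-1)/(p-1)},&p\le r,\\
 (4\WW_{p',d})^{(p-r)/(p-1)}\,t,&r<p.
 \end{cases}
\]

\begin{theorem}\label{thm:extra}
Let $(T_\alpha)_{\alpha\in\mathcal A}$ be a family of linear maps from $\Sc$ into the measurable matrix functions. Let $1<r<\infty$, let $\Phi$ be increasing, and assume that
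\begin{equation}\label{eq:hyp}
 \big\|\msup{\alpha}T_\alpha f\big\|_{r,w}\le\Phi([w]_{A_r})\|f\|_{r,w},
 \qquad w\in A_r(\NN),\ f\in\Sc.
\end{equation}
If $1<p<\infty$ and $w\in A_p(\NN)$, then $f\mapsto(T_\alpha f)_\alpha$ has a unique bounded extension from $L_p(\NN,w)$ to $L_p(\NN,w;\ell_\infty)$, and
\[
 \big\|\msup{\alpha}T_\alpha f\big\|_{p,w}\le\Phi_{p,r,d}([w]_{A_p})\|f\|_{p,w}.
\]
Either of the following increasing functions is admissible:
\begin{align}
 \Phi_{p,r,d}(t)&=2d^{1/p+1/r}\,\Phi\big(d^r\Lambda_{p,r}(t)\big),\label{eq:Phi1}\\
 \Phi_{p,r,d}(t)&=4\,\Phi\big(\Lambda_{p,r}(t)\big).\label{eq:Phi2}
\end{align}
\end{theorem}

This contains \cite[Theorem 1.2]{HY}, whose explicit function is \eqref{eq:Phi2} with $8$ in place of $4$ when $r<p$. The proof in \cite{HY} is transferred from an abstract theorem for finite von Neumann algebras, which we neither use nor reprove. It relies on the duality between $L_p(\ell_1)$ and $L_{p'}(\ell_\infty)$ and on complex interpolation of the spaces $L_p(\ell_\infty)$.

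We work instead with the scalar kernel $\tr\big(w(t)^{1/p}w(s)^{-1/p}\big)$, a variant of Roudenko's \cite{Rou}. Multiplying $w$ by a scalar function conjugates the associated integral operators. Hence a geometric series and H\"older's inequality prove the theorem, with \eqref{eq:Phi1}. The refinement \eqref{eq:Phi2} only removes the displayed powers of $d$. For it we borrow the matrix iteration and the analytic family of \cite[Sections 4 and 5]{HY}, but the three lines lemma and the separation of two convex sets replace the two theories just mentioned.

Several other ideas come from earlier work. That scalar multiples of a matrix weight suffice for extrapolation is already present in \cite{BC}, as Nieraeth points out in \cite[Section 1]{Nie}. Waters \cite[Theorem 5.1]{Wat} extrapolates within any class of matrix weights closed under such multiples. These results are the closest to Section~\ref{sec:extra}. They are proved with convex set-valued maximal operators and reverse factorization, which the kernel makes unnecessary here. Our two-case argument follows the scalar proof of Duoandikoetxea \cite{Duo}. Lemma~\ref{lem:stop} is an analogue, for the matrix order, of the sparse domination in \cite[Theorem C]{Nie}. Dimension-free bounds for sparse operators, related to Lemma~\ref{lem:sparse}, appear in \cite{LP} and \cite[Corollary 8.4]{HLYY}. For scalar weights, proofs of the maximal theorem without reverse H\"older inequalities are given in \cite{CF,Ler}.

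\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects elementary facts. Section~\ref{sec:max} proves Theorem~\ref{thm:max}. Section~\ref{sec:extra} proves Theorem~\ref{thm:extra} with \eqref{eq:Phi1}, and Section~\ref{sec:const} obtains \eqref{eq:Phi2}.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_p$ for the norms of both $L_p(\R)$ and $L_p(\NN)$, and $1_d$ for the identity matrix. All functions are measurable, and pointwise relations hold almost everywhere.

\subsection{Maximal norms}
We use three standard properties of the maximal norm; see \cite[Section 2]{JX}. It is a complete norm. It equals the supremum of the norms of all finite subfamilies. For positive $x_\alpha$,
\begin{equation}\label{eq:positive}
 \big\|\msup{\alpha}x_\alpha\big\|_p=\inf\{\|z\|_p:\ x_\alpha\le z\text{ for all }\alpha\}.
\end{equation}
By H\"older's inequality, the maximal norm of any family dominates each $\|x_\alpha\|_p$. For a finite family and $G(t)=\max_\alpha\|x_\alpha(t)\|_{S_\infty}$, we also have
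\begin{equation}\label{eq:compare}
 \|G\|_p\le\big\|\msup{\alpha}x_\alpha\big\|_p\le d^{1/p}\|G\|_p.
\end{equation}
Indeed, every factorization gives $G(t)\le\|b(t)\|_{S_{2p}}\|c(t)\|_{S_{2p}}$, and $b=c=G^{1/2}1_d$ is an admissible choice.

\subsection{Averaging operators}
The next lemma is known; compare \cite[Section 3]{HY}. We state it without assuming local integrability, so that it applies to the weights constructed later.

\begin{lemma}\label{lem:avg}
Let $w$ be a positive definite matrix function. Let $K\in[0,\infty]$ be the least constant such that $\|A_If\|_{p,w}\le K\|f\|_{p,w}$ for all $I$ and all $f\in\Sc$ with $\|f\|_{p,w}<\infty$. Then $w$ is a matrix weight in $A_p(\NN)$ if and only if $K<\infty$. In this case $w^{-p'/p}\in A_{p'}(\NN)$, and
\[
 [w]_{A_p}^{1/p}=K=[w^{-p'/p}]_{A_{p'}}^{1/p'}.
\]
\end{lemma}

\begin{proof}
If $K<\infty$, test on $f=\chi_E1_d$, where $E\subset I$ has positive measure and $w$ is bounded on $E$. This gives $(|E|/|I|)^p\int_I\tr w\le K^p\int_E\tr w<\infty$. So we may assume that $w$ is a matrix weight.

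H\"older's inequality and its converse, applied on subsets of $I$ where $w^{\pm1}$ are bounded, give
\[
 \rho_I^*(Y)=\sup\big\{|\tr(Y^*\langle f\rangle_I)|:\ f\in\Sc,\ \|f\|_{p,w}\le|I|^{1/p}\big\}.
\]
Thus \eqref{eq:Ap} holds if and only if $\rho_I(\langle f\rangle_I)\le C^{1/p}$ for all $I$ and all such $f$. Since $\|A_If\|_{p,w}=|I|^{1/p}\rho_I(\langle f\rangle_I)$, this means $K\le C^{1/p}$.

Finally, \eqref{eq:Ap} makes $\langle\tr w^{-p'/p}\rangle_I=\rho_I^*(1_d)^{p'}$ finite. By taking dual norms, it is then equivalent to $\rho_I\le C^{1/p}(\rho_I^*)^*$, which is the $A_{p'}$ condition for $w^{-p'/p}$.
\end{proof}

For a positive definite function $a$, put $m(t,s)=a(t)^{1/2}a(s)^{-1/2}$ and
\begin{equation}\label{eq:S}
 S_Ix(t)=\frac{\chi_I(t)}{|I|}\int_Im(t,s)\,x(s)\,m(t,s)^*\,ds.
\end{equation}
We always take $a=w^{1/p}$. The isometry $f\mapsto x=a^{1/2}fa^{1/2}$ from $L_p(\NN,w)$ onto $L_p(\NN)$ carries $A_I$ to $S_I$. Truncation shows that $\Sc$ is dense in $L_p(\NN,w)$.

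If $w\in A_p(\NN)$, then $a^p$ and $a^{-p'}$ are locally integrable. By H\"older's inequality, every $f\in L_p(\NN,w)$ is then locally integrable, and $S_I$ is continuous on $L_p(\NN)$. By density and the finite subfamily property, the bounds in Lemma~\ref{lem:avg} and in \eqref{eq:max} hold on all of $L_p(\NN,w)$ with the same constants.

\section{The maximal characterization}\label{sec:max}

\subsection{Sparse families}
Let $\QQ$ be a finite family of intervals, any two of which are nested or disjoint. For $I\in\QQ$, let $\ch(I)$ consist of the maximal members of $\QQ$ strictly contained in $I$, and let $E_I=I\setminus\bigcup_{J\in\ch(I)}J$. The sets $E_I$ are pairwise disjoint. We call $\QQ$ \emph{sparse} if $|E_I|\ge|I|/2$ for all $I\in\QQ$.

\begin{lemma}\label{lem:sparse}
If $w\in A_p(\NN)$ and $\QQ$ is sparse, then
\[
 \sum_{I\in\QQ}\|A_If\|_{p,w}^p\le\frac{2^{pp'}}{p-1}\,[w]_{A_p}^{p'}\,\|f\|_{p,w}^p,
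 \qquad f\in L_p(\NN,w).
\]
\end{lemma}

\begin{proof}
Put $K=[w]_{A_p}^{1/p}$, $\delta=(2K)^{-p'}$ and $\sigma_Y(E)=\int_E\rho_t^*(Y)^{p'}dt$. Condition \eqref{eq:Ap} reads
\begin{equation}\label{eq:Ap2}
 \sigma_Y(I)^{1/p'}\le K|I|^{1/p'}(\rho_I)^*(Y).
\end{equation}
For $I\in\QQ$ and every matrix $X$,
\[
 \tfrac12|I|\,|\tr(Y^*X)|\le\int_{E_I}\rho_t(X)\rho_t^*(Y)\,dt\le|I|^{1/p}\rho_I(X)\,\sigma_Y(E_I)^{1/p'}.
\]
Taking the supremum over $\rho_I(X)\le1$ and using \eqref{eq:Ap2}, we obtain
\begin{equation}\label{eq:delta}
 \sigma_Y(E_I)\ge\delta\,\sigma_Y(I).
\end{equation}

Now define
\[
 b_I=\sup_{Y\ne0}\ \sigma_Y(I)^{-1/p'}\Big|\int_I\tr(Y^*f)\Big|,\qquad e_I=\|f\chi_{E_I}\|_{p,w}.
\]
H\"older's inequality shows that $b_I$ is finite, and \eqref{eq:Ap2} gives $\|A_If\|_{p,w}\le Kb_I$. Split $I$ into $E_I$ and the intervals $J\in\ch(I)$. Then
\begin{align*}
 \Big|\int_I\tr(Y^*f)\Big|
 &\le\sigma_Y(E_I)^{1/p'}e_I+\sum_J\sigma_Y(J)^{1/p'}b_J\\
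 &\le\Big(\tfrac12\sigma_Y(E_I)+\sum_J\sigma_Y(J)\Big)^{1/p'}\Big(2^{p-1}e_I^p+\sum_Jb_J^p\Big)^{1/p}.
\end{align*}
By \eqref{eq:delta}, the first bracket is at most $(1-\delta/2)\sigma_Y(I)$. Since $(1-\delta/2)^{1-p}\ge1+(p-1)\delta/2$, it follows that
\begin{equation}\label{eq:recursion}
 \Big(1+\frac{(p-1)\delta}2\Big)b_I^p\le2^{p-1}e_I^p+\sum_{J\in\ch(I)}b_J^p.
\end{equation}
Sum over $I\in\QQ$. Each $J$ belongs to at most one family $\ch(I)$, so
\[
 \frac{(p-1)\delta}2\sum_{I\in\QQ}b_I^p\le2^{p-1}\sum_{I\in\QQ}e_I^p\le2^{p-1}\|f\|_{p,w}^p.
\]
Hence $\sum_I\|A_If\|_{p,w}^p\le(p-1)^{-1}(2K)^{p+p'}\|f\|_{p,w}^p$. This is the assertion, because $p+p'=pp'$.
\end{proof}

\begin{lemma}\label{lem:stop}
Let $f$ be locally integrable and positive definite, and let $\FF$ be a finite family of intervals. There are sparse families $\QQ_0,\QQ_1$ such that every $I\in\FF$ satisfies $A_If\le12d\,A_Qf$ for some $Q\in\QQ_0\cup\QQ_1$.
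\end{lemma}

\begin{proof}
We use the standard one-third trick, with the dyadic grids
\[
 \mathcal D_j=\big\{2^{-k}\big([0,1)+n+(-1)^kj/3\big):k,n\in\mathbb Z\big\},\qquad j=0,1.
\]
If $3|I|<2^{-k}\le6|I|$, the endpoints of the two grids at scale $2^{-k}$ are more than $|I|$ apart. So $I$ lies in an interval $J$ of length $2^{-k}$ from one of the grids, and $A_If\le6A_Jf$. It therefore suffices to treat a finite family $\FF$ inside one grid, with one sparse family and the constant $2d$.

Select the maximal members of $\FF$. Whenever $Q$ has been selected, select also the maximal $J\in\FF$ such that $J\subset Q$ and
\begin{equation}\label{eq:stop}
 \tr\big(\langle f\rangle_Q^{-1}\langle f\rangle_J\big)>2d.
\end{equation}
The nonnegative function $\tr(\langle f\rangle_Q^{-1}f)$ has mean $d$ on $Q$, so these $J$ have total length at most $|Q|/2$. Thus the selected family is sparse.

Given $J\in\FF$, let $Q$ be the smallest selected interval containing $J$. Then \eqref{eq:stop} fails, so the positive matrix $\langle f\rangle_Q^{-1/2}\langle f\rangle_J\langle f\rangle_Q^{-1/2}$ has trace at most $2d$. Hence $\langle f\rangle_J\le2d\langle f\rangle_Q$.
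\end{proof}

\subsection{The weighted maximal inequality}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The maximal norm dominates the norm of each coordinate. So if $C_{p,d}(w)<\infty$, Lemma~\ref{lem:avg} gives $w\in A_p(\NN)$ and the lower bound.

Conversely, let $w\in A_p(\NN)$ and let $\FF$ be a finite family of intervals. Suppose first that $x\in L_p(\NN)$ is positive definite. Apply Lemma~\ref{lem:stop} to $f=a^{-1/2}xa^{-1/2}$, and put
\[
 z=\Big(\sum_{Q\in\QQ_0\cup\QQ_1}(S_Qx)^p\Big)^{1/p}.
\]
The function $t\mapsto t^{1/p}$ is operator monotone, so $S_Qx\le z$ for each $Q$ in the sum. Hence $S_Ix\le12d\,z$ for all $I\in\FF$. Since $\|z\|_p^p=\sum_Q\|A_Qf\|_{p,w}^p$, Lemma~\ref{lem:sparse} and \eqref{eq:positive} give
\[
 \big\|\msup{I\in\FF}S_Ix\big\|_p
 \le12d\Big(\frac2{p-1}\Big)^{1/p}2^{p'}[w]_{A_p}^{p'/p}\|x\|_p
 \le24\,p'2^{p'}d\,[w]_{A_p}^{p'/p}\|x\|_p.
\]
Adding $\varepsilon e^{-|t|}1_d$ and letting $\varepsilon\to0$ extends this to all $x\ge0$. A general $x$ has the form $x_1-x_2+ix_3-ix_4$ with $x_j\ge0$ and $\|x_j\|_p\le\|x\|_p$, which costs a factor $4$. It remains to take the supremum over $\FF$.
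\end{proof}

\begin{remark}\label{rem:Goldberg}
Hong and Yin state their bound in terms of the least constant $\mathcal G_{p,n}$ such that, for all $n\times n$ weights $W$, the operator
\[
 M_WF(t)=\sup_{I\ni t}\frac1{|I|}\int_I\|W(t)^{1/p}W(s)^{-1/p}F(s)\|_{\ell_2^n}\,ds
\]
has $L_p$ norm at most $\mathcal G_{p,n}[W]^{p'/p}$. Here $[W]$ is defined by \eqref{eq:Ap} for the norms $\|W(t)^{1/p}\cdot\|_{\ell_2^n}$. We do not need their bound, but we recall its derivation for completeness. Let $W(t)X=w(t)^{1/2}Xw(t)^{1/2}$ on $S_2$, and let $\kappa=d^{|1/p-1/2|}$. Comparing the norms of $S_2$ and $S_p$ gives $[W]^{1/p}\le\kappa[w]_{A_p}^{1/p}$ and $\|x(t)\|_{S_2}\le\kappa\|x(t)\|_{S_p}$. Since $\|S_Ix(t)\|_{S_\infty}\le M_Wx(t)$, \eqref{eq:compare} yields $\WW_{p,d}\le d^{1/p}\kappa^{1+p'}\mathcal G_{p,d^2}$.
\end{remark}

\section{Scalar factorization and extrapolation}\label{sec:extra}

\subsection{The scalar kernel}
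For a positive definite function $a$ and a scalar function $h\ge0$, define
\[
 P_I^ah(t)=\frac{\chi_I(t)}{|I|}\int_I\tr\big(a(t)a(s)^{-1}\big)h(s)\,ds,\qquad P^ah=\sup_IP_I^ah.
\]
The supremum is over intervals with rational endpoints. Approximation from inside gives $P_I^ah\le P^ah$ for every interval $I$. The kernel is strictly positive, and for a scalar function $\lambda>0$,
\begin{equation}\label{eq:conj}
 P_I^{\lambda a}h=\lambda P_I^a(h/\lambda).
\end{equation}
Write $\{a\}_p=\sup_I\|P_I^a\|_{L_p(\R)\to L_p(\R)}$.

\begin{lemma}\label{lem:kernel}
Let $1<p<\infty$ and $w=a^p$. Then $w\in A_p(\NN)$ if and only if $\{a\}_p<\infty$. In this case
\[
 [w]_{A_p}^{1/p}\le\{a\}_p\le d\,[w]_{A_p}^{1/p},\qquad \|P^ah\|_p\le d\,C_{p,d}(w)\|h\|_p.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:S} we have $\|m(t,s)\|_{S_\infty}^2\le\|m(t,s)\|_{S_2}^2=\tr(a(t)a(s)^{-1})$. Therefore
\[
 \|S_Ix(t)\|_{S_p}\le P_I^a\big(\|x(\cdot)\|_{S_p}\big)(t),
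\]
and Lemma~\ref{lem:avg} gives the ``if'' part and the first inequality. For the rest, observe that
\[
 P_I^ah=\tr S_I(h1_d),\qquad\|h1_d\|_p=d^{1/p}\|h\|_p,\qquad\|\tr z\|_p\le d^{1/p'}\|z\|_p.
\]
Taking $z=S_I(h1_d)$ gives the second inequality. Taking for $z$ a common majorant of all $S_I(h1_d)$, as in \eqref{eq:positive}, gives the third.
\end{proof}

\subsection{Factorization}
Theorem~\ref{thm:extra} follows from density if $p=r$. From now on, fix $p\ne r$ and $w=a^p\in A_p(\NN)$, and put
\[
 (q,\theta)=
 \begin{cases}(p,\ 1-p/r),&p<r,\\ (p',\ 1-p'/r'),&r<p.\end{cases}
\]
In the symbol $\mp$, the upper sign refers to $p<r$ and the lower sign to $r<p$. Let $K=[w]_{A_p}^{1/p}$ and $B=\WW_{p,d}[w]_{A_p}^{p'/p}$. Comparing exponents gives
\begin{align}
 \big((4B)^\theta K^{1-\theta}\big)^r&=\Lambda_{p,r}([w]_{A_p})&&\text{if }p<r,\label{eq:L1}\\
 \Lambda_{p',r'}(t^{p'/p})^{r/r'}&=\Lambda_{p,r}(t)&&\text{if }r<p.\label{eq:L2}
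\end{align}

\begin{proposition}\label{prop:scalar}
For every nonzero $h\ge0$ in $L_q(\R)$ there is a scalar function $H>0$ such that $h\le H$, $\|H\|_q\le2\|h\|_q$, and $\widetilde w=(H^{\mp\theta}a)^r$ belongs to $A_r(\NN)$ with
\[
 [\widetilde w]_{A_r}\le d^r\Lambda_{p,r}([w]_{A_p}).
\]
\end{proposition}

\begin{proof}
Let $p<r$. By Theorem~\ref{thm:max} and Lemma~\ref{lem:kernel}, the function
\[
 H=\sum_{k\ge0}(2dB)^{-k}(P^a)^kh
\]
satisfies $h\le H$, $\|H\|_p\le2\|h\|_p$ and $P_I^aH\le2dB\,H$. It is strictly positive because $P^ah$ is. For $g\ge0$, \eqref{eq:conj} and H\"older's inequality give
\[
 P_I^{H^{-\theta}a}g=H^{-\theta}P_I^a(H^\theta g)
 \le\Big(\frac{P_I^aH}H\Big)^\theta\big(P_I^a(g^{r/p})\big)^{p/r}
 \le(2dB)^\theta\big(P_I^a(g^{r/p})\big)^{p/r}.
\]
Taking $L_r$ norms, we get
\[
 \{H^{-\theta}a\}_r\le(2dB)^\theta\{a\}_p^{1-\theta}\le d\,(2B)^\theta K^{1-\theta}.
\]
Lemma~\ref{lem:kernel} at the exponent $r$ and \eqref{eq:L1} finish this case.

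If $r<p$, apply the first case to $a^{-p'}\in A_{p'}(\NN)$ and the exponents $p'<r'$. It gives $(H^{-\theta}a^{-1})^{r'}\in A_{r'}(\NN)$, whose dual weight is $(H^\theta a)^r$. The bound follows from Lemma~\ref{lem:avg} and \eqref{eq:L2}.
\end{proof}

\subsection{Extrapolation}

\begin{proof}[Proof of Theorem~\ref{thm:extra} with \eqref{eq:Phi1}]
Fix $0\ne f\in\Sc$ and a finite set $\FF\subset\mathcal A$. Put
\begin{equation}\label{eq:xy}
 x=a^{1/2}fa^{1/2},\qquad y_\alpha=a^{1/2}(T_\alpha f)a^{1/2},
\end{equation}
and let $F(t)=\|x(t)\|_{S_\infty}$ and $G(t)=\max_{\alpha\in\FF}\|y_\alpha(t)\|_{S_\infty}$. For any $H$ given by Proposition~\ref{prop:scalar}, the hypothesis \eqref{eq:hyp} for $\widetilde w$ and \eqref{eq:compare} imply
\[
 \|H^{\mp\theta}G\|_r\le D\|H^{\mp\theta}F\|_r,\qquad D=d^{1/r}\Phi\big(d^r\Lambda_{p,r}([w]_{A_p})\big).
\]

If $p<r$, take $h=F$. Since $1/p=\theta/p+1/r$ and $F\le H$,
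\[
 \|G\|_p\le\|H\|_p^\theta\|H^{-\theta}G\|_r\le D\|H\|_p^\theta\|H^{1-\theta}\|_r=D\|H\|_p\le2D\|F\|_p.
\]
If $r<p$, take any $h\ge0$ with $\|h\|_{p'}=1$. Since $1/r=\theta/p'+1/p$ and $h\le H$,
\[
 \int Gh\le\|H^\theta G\|_r\|H^{1-\theta}\|_{r'}
 \le D\|H^\theta F\|_r\|H\|_{p'}^{1-\theta}
 \le D\|F\|_p\|H\|_{p'}\le2D\|F\|_p.
\]
In both cases $\|G\|_p\le2D\|F\|_p\le2D\|f\|_{p,w}$. By \eqref{eq:compare} and the finite subfamily property,
\[
 \big\|\msup{\alpha\in\mathcal A}T_\alpha f\big\|_{p,w}\le2d^{1/p}D\|f\|_{p,w}.
\]
The extension exists and is unique because $\Sc$ is dense and the target space is complete.
\end{proof}

\begin{remark}
Linearity was used only for the extension. The estimate on $\Sc$ therefore holds for arbitrary maps $T_\alpha$ satisfying \eqref{eq:hyp}. On the algebra $\NN$, this covers the column and row square functions asked about in \cite[Section 6.2]{HY}.
\end{remark}

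\section{Removing the dimensional factors}\label{sec:const}

We keep the notation of Section~\ref{sec:extra} and write $\tau(x)=\int_\R\tr x$. To obtain \eqref{eq:Phi2}, we replace the scalar function $H$ by a matrix function $v$.

\subsection{Factorization with a matrix majorant}
For positive definite $v$, let $\widetilde w=(a^{1/2}v^{\mp\theta}a^{1/2})^r$. By polar decomposition, $v^{\mp\theta/2}a^{1/2}$ is a unitary function times $\widetilde w^{1/2r}$. Hence
\begin{equation}\label{eq:polar}
 \|f\|_{r,\widetilde w}=\|v^{\mp\theta/2}a^{1/2}fa^{1/2}v^{\mp\theta/2}\|_r,
\end{equation}
and likewise for maximal norms. The following proposition is a form of the factorization in \cite[Section 5.1]{HY}.

\begin{proposition}\label{prop:matrix}
For every nonzero $h\ge0$ in $L_q(\NN)$ there is a positive definite $v\ge h$ such that $\|v\|_q\le2\|h\|_q$, $\widetilde w\in A_r(\NN)$ and $[\widetilde w]_{A_r}\le\Lambda_{p,r}([w]_{A_p})$.
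\end{proposition}

\begin{proof}
As before, Lemma~\ref{lem:avg} and \eqref{eq:L2} reduce the proof to the case $p<r$. Choose a positive definite $h_0\ge h$ with $\|h_0\|_p\le\frac43\|h\|_p$. By Theorem~\ref{thm:max} and \eqref{eq:positive}, choose successively $h_{k+1}$ with $S_Ih_k\le h_{k+1}$ for all $I$ and $\|h_{k+1}\|_p\le\frac43B\|h_k\|_p$. Then $v=\sum_{k\ge0}(4B)^{-k}h_k$ satisfies $v\ge h_0$, $\|v\|_p\le2\|h\|_p$ and $S_Iv\le4Bv$.

Fix $I$ and put $R_\zeta u=v^{-\zeta/2}S_I(v^{\zeta/2}uv^{\zeta/2})v^{-\zeta/2}$. The operator $R_0$ has norm at most $K$ on $L_p(\NN)$. The operator $R_1$ has the form \eqref{eq:S}, with $v(t)^{-1/2}m(t,s)v(s)^{1/2}$ in place of $m(t,s)$. So the Cauchy--Schwarz inequality gives
\[
 \|R_1u\|_\infty\le\|R_1(1_d)\|_\infty\|u\|_\infty\le4B\|u\|_\infty.
\]
Imaginary powers of $v$ are unitary, so these two bounds hold on the lines $\Re\zeta=0$ and $\Re\zeta=1$ respectively.

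Let $E\subset I$ be a set on which $a^{\pm1}$ and $v^{\pm1}$ are bounded. Let $u=U|u|$ and $y=V|y|$ be bounded functions, in polar form, which vanish off $E$ and satisfy $\|u\|_r=\|y\|_{r'}=1$. With powers taken on the supports, the function
\[
 \varphi(\zeta)=\tau\Big(V|y|^{r'(1-(1-\zeta)/p)}\,R_\zeta\big(U|u|^{r(1-\zeta)/p}\big)\Big)
\]
is bounded and continuous on $0\le\Re\zeta\le1$ and analytic inside. By H\"older's inequality, $|\varphi|\le K$ on the left boundary line and $|\varphi|\le4B$ on the right one. The three lines lemma gives $|\tau(yR_\theta u)|=|\varphi(\theta)|\le(4B)^\theta K^{1-\theta}$. By \eqref{eq:polar}, it follows that
\[
 \|\chi_EA_I(f\chi_E)\|_{r,\widetilde w}\le(4B)^\theta K^{1-\theta}\|f\|_{r,\widetilde w},\qquad f\in\Sc.
\]
Let $E$ increase to $I$ and apply Fatou's lemma, Lemma~\ref{lem:avg} and \eqref{eq:L1}.
\end{proof}

\subsection{The refined control function}
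Call a positive definite function $z$ a \emph{majorant} of a family $(y_\alpha)$ if $\|z^{-1/2}y_\alpha z^{-1/2}\|_\infty\le1$ for all $\alpha$. Equivalently,
\[
 2|(y_\alpha(t)\xi,\eta)|\le(z(t)\xi,\xi)+(z(t)\eta,\eta),\qquad\xi,\eta\in\C^d.
\]
Thus the majorants form a convex set. If $y_\alpha=bu_\alpha c$ with contractions $u_\alpha$, then every positive definite $z\ge bb^*+c^*c$ is a majorant. Rescaling $b$ and $c$ to have equal norms, we get
\begin{equation}\label{eq:major}
 \big\|\msup{\alpha}y_\alpha\big\|_p\le\inf\{\|z\|_p:\ z\text{ is a majorant}\}\le2\big\|\msup{\alpha}y_\alpha\big\|_p.
\end{equation}
The same holds at the exponent $r$.

\begin{proof}[Proof of Theorem~\ref{thm:extra} with \eqref{eq:Phi2}]
Let $x$ and $y_\alpha$ be as in \eqref{eq:xy}, and put $D_0=\Phi(\Lambda_{p,r}([w]_{A_p}))$. For any $v$ given by Proposition~\ref{prop:matrix}, \eqref{eq:hyp} and \eqref{eq:polar} imply
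\begin{equation}\label{eq:hypv}
 \big\|\msup{\alpha}v^{\mp\theta/2}y_\alpha v^{\mp\theta/2}\big\|_r\le D_0\|v^{\mp\theta/2}xv^{\mp\theta/2}\|_r.
\end{equation}

If $p<r$, take $h=|x|+|x^*|$. Since $x=|x^*|^{1/2}U|x|^{1/2}$ with a contraction $U$, the function $v$ is a majorant of $x$. Hence $\|v^{-\theta/2}xv^{-\theta/2}\|_r\le\|v\|_p^{1-\theta}$. H\"older's inequality, applied to the outer factors in the definition of the maximal norm, now gives
\[
 \big\|\msup{\alpha}y_\alpha\big\|_p
 \le\|v\|_p^\theta\,\big\|\msup{\alpha}v^{-\theta/2}y_\alpha v^{-\theta/2}\big\|_r
 \le D_0\|v\|_p\le4D_0\|x\|_p.
\]

If $r<p$, let $\mu$ be the infimum in \eqref{eq:major}. It is finite by Section~\ref{sec:extra}, and we may assume that $\mu>0$. In the self-adjoint part of $L_p(\NN)$, separate the convex set of majorants from the open ball of radius $\mu$. This gives $h=h^*$ with $\|h\|_{p'}=1$ and
\begin{equation}\label{eq:sep}
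 \tau(hz)\ge\mu
\end{equation}
for all majorants $z\in L_p(\NN)$. Replacing $h$ by $|h|$, we may assume that $h\ge0$. Then \eqref{eq:sep} holds for every majorant $z$. Indeed, replace $z$ by a fixed majorant in $L_p(\NN)$ outside the set $\{t:|t|\le n,\ \|z(t)\|_{S_\infty}\le n\}$, and let $n\to\infty$.

Apply Proposition~\ref{prop:matrix} to this $h$. If $g$ is a majorant of $(v^{\theta/2}y_\alpha v^{\theta/2})$, then $z=v^{-\theta/2}gv^{-\theta/2}$ is a majorant of $(y_\alpha)$. Therefore
\[
 \mu\le\tau(hz)\le\tau(vz)=\tau(v^{1-\theta}g)\le\|v\|_{p'}^{1-\theta}\|g\|_r.
\]
Take the infimum over $g$. By \eqref{eq:major} at the exponent $r$, \eqref{eq:hypv} and H\"older's inequality,
\[
 \big\|\msup{\alpha}y_\alpha\big\|_p\le\mu
 \le2D_0\|v\|_{p'}^{1-\theta}\|v^{\theta/2}xv^{\theta/2}\|_r
 \le2D_0\|v\|_{p'}\|x\|_p\le4D_0\|x\|_p.
\]
In both cases the estimate passes from $\Sc$ to $L_p(\NN,w)$ by density.
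\end{proof}

\end{document}
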